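\documentclass[11pt,a4paper]{article}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\a{\alpha}\def\d{\delta}\def\e{\varepsilon}\def\l{\lambda}
\def\si{\sigma}\def\f{\varphi}\def\k{\kappa}
\def\cA{\mathcal A}\def\cL{\mathcal L}\def\cN{\mathcal N}\def\cP{\mathcal P}

\begin{document}
\title{\bf The Maximal Displacement of Branching Fractional Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\footnotesize {\bf Abstract.}
We study the maximum $M_t$ of a branching fractional Brownian motion with Hurst parameter $H\in(\frac12,1)$. Gonz\'alez Casanova and Igelbrink found its leading order $t^{H+1/2}$, left the subleading order open, and suggested the candidate $t^{2H/3}$. We show that the second term of $\E[M_t]$ has order $t^{H-1/6}$, that there is no logarithmic term, and that the third term has order $t^{H-1/2}$. All the coefficients are identified. The fluctuations of $M_t$ consist of a Gaussian term of order $t^H$, due to the common past of the particles, and an independent term of order $t^{H-1/2}$, whose limit law is the critical Fisher--KPP wave. We also obtain the expansion and the limit law of the maximal distance from the origin in $\R^d$, where a term of order $(d-1)t^{H-1/2}\log t$ appears. The proofs use a Fisher--KPP equation with diffusivity $t^{2H-1}$, for which we construct sub- and supersolutions that have the same limit.

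\medskip
{\bf Keywords.} Branching fractional Brownian motion, maximal displacement, Fisher--KPP equation, Airy function, comparison principle.

\medskip
{\bf AMS Subject Classifications.} 60J80, 60G22, 60G70, 35K57.
\end{quote}

\section{Introduction}

Consider a branching Brownian motion on $\R$, in which every particle splits in two at rate one. By McKean \cite{McK}, the probability that some particle lies to the right of $x$ at time $t$ solves the {\it Fisher--KPP equation}
\begin{equation}\label{KPP}
\partial_tu=\tfrac12\partial_{xx}u+u(1-u),\qquad u(0,x)={\bf1}_{\{x<0\}}.
\end{equation}
Bramson \cite{Br} proved that $u\big(t,\sqrt2t-\frac3{2\sqrt2}\log t+z\big)$ converges to a translate of the {\it critical wave} $\f(z)$. This describes the maximum of the process completely at the scale of its fluctuations. The derivation of \eqref{KPP} rests on the Markov property of the motion.

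We are interested in the same question when the particles have long memory. In {\it branching fractional Brownian motion} (BFBM, for short), every line of descent is a fractional Brownian motion with Hurst parameter $H\in(\frac12,1)$, and the two children of a particle inherit its whole past. Gonz\'alez Casanova--Igelbrink \cite{GI} proved that the maximum $M_t$ is asymptotic to an explicit multiple of $t^{H+1/2}$. They left the next order open. A formal comparison with time-inhomogeneous branching Brownian motion, which they present as a heuristic, led them to the candidate $t^{2H/3}$.

We settle this question. Let $-a=-2.338\ldots$ be the largest zero of the Airy function, and set
\begin{equation}\label{mH}
m(t):=\frac{\sqrt2}{H+\frac12}\,t^{H+\frac12}
-\frac{a\,(H-\frac12)^{2/3}}{\sqrt2\,(H-\frac16)}\,t^{H-\frac16}
-\frac{2H+1}{2\sqrt2\,(2H-1)}\,t^{H-\frac12}.
\end{equation}
Let $c_H$ be the normalizing constant of fractional Brownian motion, and $G_t$ the Gaussian contribution of the noise before time $0$, which all particles share. Theorem \ref{thm-main} states that
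\begin{equation}\label{intro-main}
\frac{c_H^{-1}M_t-G_t-m(t)}{t^{H-1/2}}\ \Longrightarrow\ \omega,\qquad \P(\omega>z)=\f(z),
\end{equation}
with convergence of all moments, where the translate of $\f$ is fixed by \eqref{wave2} below. This result has the following features.

$\bullet$ The second term of $\E[M_t]$ has order $t^{H-1/6}$. Since $H-\frac16>\frac{2H}3$, this is larger than the candidate of \cite{GI}. The random term $G_t$ has order $t^H$ and is larger still.

$\bullet$ There is no logarithmic correction.

$\bullet$ The location of the limit law is determined by \eqref{mH} and \eqref{wave2}. No undetermined shift remains, whereas the constant in Bramson's theorem is not explicit.

Next we consider BFBM in $\R^d$. Theorem \ref{thm-radius} gives the analogue of \eqref{intro-main} for the maximal distance from the origin. The limit is again $\omega$, and the centering contains the additional term $\frac{d-1}{4\sqrt2}\,t^{H-1/2}\log t$.

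The particles of BFBM are not Markovian. However, the prediction of a particle's final position given its past does have a flow property. It leads to \eqref{KPP} with the diffusivity multiplied by $t^{2H-1}$. We construct sub- and supersolutions of this equation by gluing the critical wave to an Airy profile. Their positions differ from $m(t)$ by $o(t^{H-1/2})$, while the width of the front is $t^{H-1/2}$. The comparison principle therefore gives the position and the shape of the front at once.

Subsection \ref{sect-lit} reviews related work. Section \ref{sect-prelim} defines the model and derives the equation. Section \ref{sect-barrier} constructs the sub- and supersolutions. Section \ref{sect-max} treats the maximum on the line, and Section \ref{sect-radius} the maximal distance in $\R^d$.

\subsection{Literature review on some related topics}\label{sect-lit}

Branching systems with fractional motion go back to Adler--Samorodnitsky \cite{AS}. As observed in \cite{GI}, at a fixed time the positions of BFBM are those of a branching Brownian motion with time-dependent variance. For such processes the leading order is due to Bovier--Kurkova \cite{BK}.

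Let the standard deviation at time $s\le T$ be $\varsigma(s/T)$, with $\varsigma$ decreasing. Fang--Zeitouni \cite{FZ} discovered a correction of order $T^{1/3}$. Its Airy coefficient was found by Maillard--Zeitouni \cite{MZ} and Nolen--Roquejoffre--Ryzhik \cite{NRR1}, and for branching random walks by Mallein \cite{Ma1}. The closest result to ours is that of \cite{MZ}. For smooth, strictly positive profiles, it gives convergence in law around a centering which contains a multiple of $\varsigma(1)\log T$ and is identified up to $O(1)$. It does not apply to BFBM, whose profile $(1-s)^{H-1/2}$ vanishes at $s=1$ and has an unbounded derivative. The second term in \eqref{mH} agrees with the formal extension of the formula of \cite{MZ}. The third term corresponds to the $O(1)$ term that is left undetermined there. For $H<\frac12$ the profile is increasing. That is the regime of Bovier--Hartung \cite{BH}, and we do not consider it. For Brownian particles in $\R^d$, see Mallein \cite{Ma2} and Kim--Lubetzky--Zeitouni \cite{KLZ}.

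The use of the prediction process to restore the flow property of a Volterra process is due to Viens--Zhang \cite{VZ}. Matching a travelling wave with a linear problem that has a Dirichlet condition at the front is a standard idea; see Ebert--van Saarloos \cite{EvS}, Hamel--Nolen--Roquejoffre--Ryzhik \cite{HNRR} and Nolen--Roquejoffre--Ryzhik \cite{NRR2}. The role of the Airy function is taken from \cite{MZ,NRR1}. Our proofs do not use the theorems of these papers.

\section{Preliminaries}\label{sect-prelim}

Throughout, $\a>0$ is fixed and
$$H:=\a+\tfrac12,\qquad \l:=\sqrt2,\qquad \si(t):=t^\a .$$
We need $\a<\frac12$ only in the statements about BFBM. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The model}

Take a branching Brownian motion in $\R^d$ with binary branching at rate one, started from one particle at the origin. Let $\mathcal V_t$ be the set of particles alive at time $t$, so that $\E|\mathcal V_t|=e^t$. For $v\in\mathcal V_t$, let $W_v(s)$, $s\le t$, be its ancestral path, and put
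$$Y_v(t):=\int_0^t(t-s)^\a\,dW_v(s).$$
For $H\in(\frac12,1)$, let $W^0$ be an independent $d$-dimensional Brownian motion on $(-\infty,0]$, and
$$G_t:=\int_{-\infty}^0\big[(t-s)^\a-(-s)^\a\big]dW^0(s),\qquad
\nu_H^2:=\int_0^\infty\big[(1+s)^\a-s^\a\big]^2ds .$$
Thus $G_t/t^H$ is a centered Gaussian vector with covariance $\nu_H^2I_d$. The BFBM is
\begin{equation}\label{BFBM}
B_v(t):=c_H\big[G_t+Y_v(t)\big],\quad v\in\mathcal V_t,\qquad c_H:=\big(\nu_H^2+\tfrac1{2H}\big)^{-1/2}.
\end{equation}
Along each line of descent, this is the Mandelbrot--Van Ness representation of a standard fractional Brownian motion.

\subsection{The flow property and the Fisher--KPP equation}

For smooth $V(t,x)$ write
$$\cP V:=\partial_tV-\tfrac12\si^2\Delta V-V,\qquad \cN V:=\cP V+V^2 .$$

\begin{lemma}\label{lem-PDE}
Let $\mathcal O\subset\R^d$ be open and $u(t,x):=\P\big(x+Y_v(t)\in\mathcal O\text{ for some }v\in\mathcal V_t\big)$. Then $u$ is a classical solution of $\cN u=0$ for $t>0$.
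\end{lemma}

\begin{proof}
For $s\le t$, introduce the prediction $\Theta_v(s,t):=\int_0^s(t-s')^\a dW_v(s')$. Then
$$Y_v(t)=\Theta_v(s,t)+\int_0^{t-s}(t-s-s')^\a\,d_{s'}W_v(s+s').$$
Suppose that the first branching occurs at time $s=t-\tau$. Then $\Theta_v(s,t)$ is common to all particles, and is Gaussian with covariance $\int_\tau^t\si^2\cdot I_d$. In the two subtrees, the last integrals form independent copies of $(Y_v(\tau))_{v\in\mathcal V_\tau}$, independent of $\Theta_v(s,t)$. Let $P_{\tau,t}$ be convolution with the above Gaussian law. Conditioning on the first branching time gives
$$u(t,\cdot)=e^{-t}P_{0,t}{\bf1}_{\mathcal O}+\int_0^te^{-(t-\tau)}P_{\tau,t}\big[2u(\tau,\cdot)-u(\tau,\cdot)^2\big]d\tau .$$
This is the mild form of $\cN u=0$. As $0\le u\le1$, parabolic regularity shows that $u$ is a classical solution for $t>0$.
\end{proof}

Let $U\ge0$ be bounded and continuous on $[t_0,T]\times\R^d$, with $t_0>0$. We call $U$ a {\it supersolution} if, for each point with $t>t_0$, there is a $C^{1,2}$ function $V$ such that $V\ge U$ near that point, and $V=U$ and $\cN V\ge0$ at that point. A {\it subsolution} is defined by reversing both inequalities. Thus minima of classical supersolutions are supersolutions, and maxima of classical subsolutions are subsolutions.

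\begin{lemma}\label{lem-comp}
Let $u$ be as in Lemma \ref{lem-PDE}. If $U$ is a supersolution (resp. subsolution) and $u\le U$ (resp. $u\ge U$) at time $t_0$, then the same inequality holds on $[t_0,T]\times\R^d$.
\end{lemma}

\begin{proof}
Let $U$ be a supersolution and suppose that $u>U$ somewhere. Take $C>d\,\si(T)^2$ and $\zeta>0$ small. Then $e^{-2t}(u-U)-\zeta(|x|^2+Ct)$ attains a positive maximum at some point with $t>t_0$. This remains a local maximum when $U$ is replaced by $V$. At that point $D:=u-V>0$ satisfies $\partial_tD-\frac12\si^2\Delta D>2D$. The equations give $\partial_tD-\frac12\si^2\Delta D\le D(1-u-V)\le D$, a contradiction. The other case is symmetric.
\end{proof}

\subsection{The critical wave and the Airy function}

We recall some classical facts; see \cite{Br}. Up to translation, there is a unique decreasing solution of
\begin{equation}\label{wave1}
\tfrac12\f''+\l\f'+\f-\f^2=0,\qquad\f(-\infty)=1,\quad\f(+\infty)=0 .
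\end{equation}
Its derivative is bounded. Moreover, $1-\f(z)\sim ce^{(2-\sqrt2)z}$ as $z\to-\infty$, and $\f(z)\sim cze^{-\l z}$ as $z\to+\infty$.

The function $\psi:=e^{\l z}\f$ satisfies $\psi''=2e^{-\l z}\psi^2$, so it has an affine asymptote at $+\infty$. Hence exactly one translate of $\f$ satisfies
\begin{equation}\label{wave2}
e^{\l z}\f(z)=\k z+o(1)\quad\text{as }z\to+\infty,\qquad\text{for some }\k>0 .
\end{equation}
From now on $\f$ is this translate, and $\omega$ is a random variable with $\P(\omega>z)=\f(z)$.

Let $\cA(\xi):={\rm Ai}(\xi-a)/{\rm Ai}'(-a)$. Then
$$\cA''=(\xi-a)\cA,\qquad\cA(0)=0,\qquad\cA'(0)=1,\qquad\cA>0\ \text{ on }(0,\infty).$$
The function $\cA$ is concave on $[0,a]$ and decreasing on $[a,\infty)$. Therefore
\begin{equation}\label{Airy}
\cA(\xi)\le\xi,\qquad\cA'(\xi)\le\cA(\xi)/\xi,\qquad\xi>0 .
\end{equation}
Also, $\cA$ and its derivatives are $O(e^{-c\xi^{3/2}})$ as $\xi\to\infty$.

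\section{Sub- and Supersolutions}\label{sect-barrier}

We treat two cases together.

\smallskip
{\it The planar case.} Here $d=1$ and $u(t,x):=\P(\max_vY_v(t)>x)$. By symmetry, this is the function of Lemma \ref{lem-PDE} with $\mathcal O=(-\infty,0)$. We put $y:=x$.

\smallskip
{\it The radial case.} Here $d\ge1$, $r>0$ and $u(t,x):=\P(\max_v|x+Y_v(t)|>r)$. We put $y:=r-|x|$.

\subsection{Moving frames}

Define the following functions of $t$:
\begin{equation}\label{scales}
\begin{gathered}
\e:=\frac{\si'}\si=\frac\a t,\qquad L:=(2\l\e)^{-1/3},\qquad\mu:=\frac{L'}L=\frac1{3t},\qquad Z:=L\log t,\\
\d:=\frac1\l\Big[\frac a{2L^2}+\frac{1+\a}{2t}\Big].
\end{gathered}
\end{equation}
Thus $L\asymp t^{1/3}$ and $\d\asymp t^{-2/3}$ for large $t$. Since $1/(2L^2)=\e^{2/3}$, the function in \eqref{mH} is
\begin{equation}\label{m}
m(t)=\int_0^t\si(\tau)\big[\l-\d(\tau)\big]d\tau .
\end{equation}

Fix a sign $\pm$. A {\it $\pm$frame} on $[t_0,T]$ is a solution $X$ of
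\begin{equation}\label{frame}
X'=\si\Big[\l-\d\pm\beta+\frac{d-1}{2\rho}\Big],\qquad
\rho:=\frac{r-X}\si,\qquad\beta:=t^{-5/4}+\frac{t^{2/5}}{\rho^2},
\end{equation}
which satisfies
\begin{equation}\label{adm}
\rho(t)\ge t^{9/20},\qquad t\in[t_0,T].
\end{equation}
In the planar case we set $\rho=\infty$, so that $\beta=t^{-5/4}$ and \eqref{adm} is automatic. In what follows, ``for large $t$'' is always uniform over $r$, $T$ and all frames.

Given a frame, we use the coordinate $z:=(y-X(t))/\si(t)$. In the radial case $|x|=\si(\rho-z)$. For a function $V(t,z)$, and $x\ne0$ in the radial case, the chain rule gives
\begin{equation}\label{Pz}
\cP V=V_t-\tfrac12V_{zz}-(\l-\d+\e z+\gamma)V_z-V,\qquad
\gamma:=\pm\beta-b,
\end{equation}
where
$$b:=\frac{d-1}2\Big[\frac1{\rho-z}-\frac1\rho\Big].$$
For large $t$ we have $2Z\le\rho/2$. Hence $0\le b\le(d-1)z/\rho^2\le\beta/2$ for $0\le z\le2Z$, and so
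\begin{equation}\label{gamma}
\gamma\ge\beta/2\ \text{ in a $+$frame},\qquad\gamma\le-\beta\ \text{ in a $-$frame},\qquad0\le z\le2Z .
\end{equation}
Also $|b|\le(d-1)/(2\rho)$ for $z\le0$, and $\beta\le2t^{-1/2}$. Thus $\gamma\to0$ as $t\to\infty$, uniformly over $z\le2Z$.

Since $\l^2=2$, \eqref{Pz} yields
\begin{equation}\label{Pw}
\cP(e^{-\l z}w)=e^{-\l z}\big[\cL w+\gamma(\l w-w_z)\big],
\end{equation}
where
$$\cL w:=w_t-\tfrac12w_{zz}-(\e z-\d)w_z+\l(\e z-\d)w .$$
We also record that, for large $t$, $\l\d\le a/L^2$ and $\l\e=1/(2L^3)$. As $a<3$, it follows that
\begin{equation}\label{40}
\tfrac12\l\e z-3\l\d\ge L^{-2},\qquad z\ge40L .
\end{equation}

\subsection{The Airy profile and the tail}

Define
$$\Psi(t,z):=e^{Q}L\,\cA(z/L),\qquad Q(t,z):=\d z-\tfrac12(\e+\mu)z^2 .$$
The next lemma is the source of all three coefficients in \eqref{mH}.

\begin{lemma}\label{lem-Airy}
We have $\Psi(t,z)\to z$ locally uniformly as $t\to\infty$. For large $t$, the following hold.

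{\rm(i)} $\cL\Psi=q\Psi$, with $|q|\le Ct^{-4/3}(\log t)^2$ on $[0,2Z]$.

{\rm(ii)} On $[2,2Z]$, $\Psi\le2z$ and $\l\Psi-\Psi_z\ge\frac25\Psi$.

{\rm(iii)} $\Psi\ge c$ on $[2,40L]$, and $\Psi_z\le0$ on $[40L,2Z]$.

{\rm(iv)} On $[Z,2Z]$, the functions $\Psi,\Psi_t,\Psi_z,\Psi_{zz}$ are $O(t^{-3})$.
\end{lemma}

\begin{proof}
Write $g:=L\cA(z/L)$. Then $g_t=\mu(g-zg_z)$ and $g_{zz}=(zL^{-3}-aL^{-2})g$. In $e^{-Q}\cL\Psi$, the coefficient of $g_z$ is $-\mu z-Q_z-(\e z-\d)=0$. The remaining terms give $\cL\Psi=q\Psi$, with
\begin{align*}
q={}&\Big[\l\e-\frac1{2L^3}\Big]z+\Big[\frac a{2L^2}-\l\d+\mu+\frac{\e+\mu}2\Big]\\
&+Q_t-\tfrac12Q_z^2-(\e z-\d)Q_z .
\end{align*}
Both square brackets vanish by \eqref{scales}. On $[0,2Z]$, $Q_z$ and $\e z-\d$ are $O(t^{-2/3}\log t)$, and $Q_t=O(t^{-4/3}(\log t)^2)$. This proves (i).

Next, $Q\to0$ uniformly on $[0,2Z]$. Together with $\cA'(0)=1$, this gives the first assertion. By \eqref{Airy}, $\Psi\le2z$ and $\Psi_z/\Psi\le\d+1/z\le1$ on $[2,2Z]$. This proves (ii), since $\l-1>\frac25$. For (iii), note that $\cA(\xi)\ge c\xi$ on $[0,40]$, while $\cA'(z/L)$ and $Q_z$ are nonpositive for $z\ge40L$. Finally, (iv) follows from the decay of $\cA$, because $z/L\ge\log t$ there.
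\end{proof}

Far ahead of the front we use a simpler function $F$. In the planar case, $F:=e^{-\l z}$. In the radial case,
$$F:=\frac{I(\l|x|/\si)}{I(\l\rho)},\qquad
I(s):=\text{the average of }e^{s\,e_1}\text{ over unit vectors }e\in\R^d .$$
The function $I(|x|)$ is smooth and satisfies $\Delta I(|x|)=I(|x|)$. The logarithmic derivative $j:=I'/I$ is increasing, with $0\le j\le1$ on $[0,\infty)$. The standard Bessel asymptotics give
$$I(s)\sim cs^{-(d-1)/2}e^s,\qquad j(s)=1-\frac{d-1}{2s}+O(s^{-2}),\qquad s\to\infty .$$

\begin{lemma}\label{lem-tail}
In a $+$frame, for large $t$, we have $e^{-\l z}\le F\le Ce^{-\l z}$ for $0\le z\le2Z$, and
\begin{equation}\label{PF}
\cP(F/t)\ge\big(\tfrac12\l\e z-3\l\d\big)F/t,\qquad z\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
In the planar case $\cP F=\l(\e z-\d+\beta)F$ by \eqref{Pw}. Since $1/t\le\l\d$, \eqref{PF} follows.

In the radial case, the two-sided bound follows from $j\le1$, the asymptotics of $I$, and $2Z\le\rho/2$. We have $\frac12\si^2\Delta F=F$ and $-\rho'=X'/\si+\e\rho$. With $s:=\l(\rho-z)$, this gives
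$$\frac{\cP F}F=\l\Big[\l-\d+\beta+\frac{d-1}{2\rho}\Big]j(\l\rho)-2+\e\big[\l\rho\,j(\l\rho)-s\,j(s)\big].$$
By the expansion of $j$, we have $\l\big[\l+\frac{d-1}{2\rho}\big]j(\l\rho)-2=O(\rho^{-2})$, which is $o(\d)$ by \eqref{adm}. Since $j$ is increasing, the last term is at least $\l\e z\,j(\l\rho)\ge\frac12\l\e z$. Hence $\cP F\ge(\frac12\l\e z-2\l\d)F$, and \eqref{PF} follows as before.
\end{proof}

\subsection{The comparison estimate}

\begin{proposition}\label{prop-key}
Let $\eta\in(0,1)$ and $R\ge2$. There are $t_0,K,C$, depending only on $\a,d,\eta,R$, with the following property. Let $X^\pm$ be $\pm$frames on $[t_0,T]$ with $X^\pm(t_0)=\pm K$, and let $z^\pm$ be their coordinates. Then, for $t\in[t_0,T]$,
\begin{align}
u(t,x)&\le(1+\eta)\f(z^+-\eta)&&\text{if }z^+\le R,\label{up}\\
u(t,x)&\ge(1-\eta)\f(z^-+\eta)&&\text{if }z^-\le R.\label{low}
\end{align}
In the planar case, the factor $1-\eta$ may be omitted from \eqref{low}, and
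\begin{equation}\label{right}
u(t,x)\le C(1+z^+)e^{-\l z^+}\qquad\text{if }z^+\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
We choose $t_0$ in Steps 1--4 and $K$ in Step 5. By \eqref{wave1} and \eqref{Pz}, for constants $\theta>0$ and $k$,
\begin{equation}\label{inner}
\cN\big[\theta\f(z+k)\big]=\theta(\theta-1)\f(z+k)^2+\theta(\e z-\d+\gamma)\,|\f'(z+k)| .
\end{equation}

\smallskip
{\it Step 1. The outer supersolution.} We work in the $+$frame. Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For a fixed $A>0$, put
$$V^+:=A\chi(z/Z)\,e^{-\l z}\Psi+F/t .$$
We claim that $\cP V^+\ge0$ on $\{z\ge2\}$ for large $t$.

On $[2,Z]$, by \eqref{Pw}, \eqref{gamma} and Lemma \ref{lem-Airy} (i), (ii),
$$\cP(e^{-\l z}\Psi)\ge\big(\beta/5-|q|\big)e^{-\l z}\Psi\ge\tfrac1{10}t^{-5/4}e^{-\l z}\Psi .$$
On $[2,40L]$ we have $\Psi\ge c$, while $\cP(F/t)\ge-Ct^{-5/3}e^{-\l z}$ by Lemma \ref{lem-tail}. So the claim holds there. For $z\ge40L$, \eqref{PF} and \eqref{40} give $\cP(F/t)\ge F/(tL^2)$. This proves the claim on $[40L,Z]$ and for $z\ge2Z$. On $[Z,2Z]$, the first term of $V^+$ contributes $O(t^{-3})e^{-\l z}$ by Lemma \ref{lem-Airy} (iv), which is smaller than $F/(tL^2)$.

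\smallskip
{\it Step 2. Gluing the supersolution.} Let $\Phi^+(z):=(1+\eta)\f(z-\eta)$. By \eqref{wave2},
$$e^{\l z}\Phi^+(z)=\k_+(z-\eta)+o(1),\qquad\k_+:=(1+\eta)\k e^{\l\eta}.$$
Choose $R_1\ge R$ with $\Phi^+(R_1)<1$ and $e^{\l R_1}\Phi^+(R_1)<\k_+R_1$. Then choose $A<\k_+$ so close to $\k_+$ that $e^{\l R_1}\Phi^+(R_1)<AR_1$. Finally choose $R_2>R_1$ with $e^{\l R_2}\Phi^+(R_2)>AR_2$.

Since $e^{\l z}V^+\to Az$ at $z=R_1,R_2$, for large $t$ we have $\Phi^+<V^+$ at $R_1$ and $\Phi^+>V^+$ at $R_2$. Define
$$U^+:=\begin{cases}
\min(1,\Phi^+),&z\le R_1,\\
\min(\Phi^+,V^+),&R_1\le z\le R_2,\\
V^+,&z\ge R_2.
\end{cases}$$
Let $z_*$ be the point where $\Phi^+=1$. On the fixed interval $[z_*,R_2]$, the first term in \eqref{inner} is bounded below by a positive constant, and the second tends to $0$. So $\cN\Phi^+\ge0$ there for large $t$. As $\cN1=0$ and $\cN V^+\ge\cP V^+\ge0$, the function $U^+$ is a supersolution if $t_0$ is large. In the radial case $U^+=F/t$ near $x=0$, so it is smooth there.

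\smallskip
{\it Step 3. The outer subsolution.} We now work in the $-$frame. Let $A\in(0,2\k)$ be fixed, and let $R_1\ge2$ satisfy
\begin{equation}\label{R1}
e^{-\l z}(4\k z+1)^2\le\tfrac1{10}e^{-z/2},\qquad z\ge R_1 .
\end{equation}
Put
$$w:=A\Psi+e^{-z/2}-1/t,\qquad V^-:=e^{-\l z}w .$$
For large $t$, $w<0$ at $z=Z$ by Lemma \ref{lem-Airy} (iv). We claim that, for large $t$, $\cN V^-\le0$ at every point of $[R_1,Z]$ where $w>0$.

At such a point $w\le4\k z+1$, and
$$\cL e^{-z/2}=\big[-\tfrac18+(\l+\tfrac12)(\e z-\d)\big]e^{-z/2}\le-\tfrac1{10}e^{-z/2}.$$
Hence $\cL e^{-z/2}+e^{-\l z}w^2\le0$ by \eqref{R1}. In view of \eqref{Pw}, it remains to prove that
\begin{equation}\label{sub}
Aq\Psi+\big[t^{-2}-\l(\e z-\d)/t\big]+\gamma(\l w-w_z)\le0 .
\end{equation}
Recall from \eqref{gamma} that $\gamma\le-t^{-5/4}$.

Suppose first that $z\le40L$. Then $\Psi\ge c$, so that $\l w-w_z\ge\frac25A\Psi-\l/t\ge\frac13A\Psi$. The square bracket is at most $Ct^{-5/3}$, and $q=o(t^{-5/4})$. Thus \eqref{sub} holds.

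Suppose next that $z\ge40L$. Then $w_z\le0$, so the last term in \eqref{sub} is at most $-t^{-5/4}\l w<0$. By \eqref{40}, the square bracket is at most $-1/(tL^2)$. If $A\Psi\ge2/t$, then $w\ge A\Psi/2$ and the last term dominates $Aq\Psi$. Otherwise $|Aq\Psi|\le2|q|/t\le1/(tL^2)$. This proves \eqref{sub}.

\smallskip
{\it Step 4. Gluing the subsolution.} Let $\theta:=1$ in the planar case and $\theta:=1-\eta$ in the radial case. Put $\Phi^-(z):=\theta\f(z+\eta)$. Then
$$e^{\l z}\Phi^-(z)=\k_-(z+\eta)+o(1),\qquad\k_-:=\theta\k e^{-\l\eta}<\k .$$
We choose new constants $R_1,A,R_2$. Take $R_1\ge R$ satisfying \eqref{R1}, $\f(R_1)\le\frac12$, and
$$e^{\l R_1}\Phi^-(R_1)>\k_-R_1+e^{-R_1/2}.$$
Take $A\in(\k_-,2\k)$ so close to $\k_-$ that this inequality still holds with $A$ in place of $\k_-$. Take $R_2>R_1$ with $e^{\l R_2}\Phi^-(R_2)<AR_2$. For large $t$ we have $\Phi^->V^-$ at $R_1$ and $\Phi^-<V^-$ at $R_2$. Define
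$$U^-:=\begin{cases}
\Phi^-,&z\le R_1,\\
\max(\Phi^-,V^-),&R_1\le z\le R_2,\\
\max(V^-,0),&R_2\le z\le Z,\\
0,&z\ge Z.
\end{cases}$$
We check that $\cN\Phi^-\le0$ on $\{z\le R_2\}$ for large $t$. In the planar case, $\e z-\d+\gamma\le\e R_2-\d\le0$, and \eqref{inner} gives the claim. In the radial case, the first term in \eqref{inner} is at most $-c$ on $\{z\le R_2\}$, and the second is at most $o(1)$ uniformly. Thus $U^-$ is a subsolution if $t_0$ is large. We now fix $t_0$.

\smallskip
{\it Step 5. The comparison at time $t_0$.} In this step all functions of time are evaluated at $t_0$. The constants may depend on $t_0$, but not on $K$ or $r$. Let $N$ be the value of $Y$ along one fixed line of descent, a centered Gaussian vector.

In the planar case, the first moment bound gives
$$u\le e^{t_0}\P(N>x)\le Ce^{-\l x/\si}=Ce^{-\l K/\si}F .$$
In the radial case, $I(\l|\cdot|/\si)$ is an average of exponentials, so $\E\,I(\l|x+N|/\si)=C\,I(\l|x|/\si)$. Also $r/\si=\rho+K/\si$, and $j\ge\frac12$ on $[\l\rho,\infty)$. Therefore
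$$u\le e^{t_0}\P(|x+N|>r)\le C\,\frac{I(\l|x|/\si)}{I(\l r/\si)}\le Ce^{-\l K/(2\si)}F .$$
On the other hand, $U^+=1$ for $z^+\le z_*$, and $U^+\ge cF$ for $z^+\ge z_*$. Hence $u\le U^+$ at time $t_0$ if $K$ is large.

For the lower bound, let $N_1$ be one coordinate of $N$. In the radial case, projecting $N$ on the direction of $x$ shows that $u\ge\P(N_1>y)$. The same inequality is immediate in the planar case. Hence
$$1-u\le\P(N_1\le y)\le Ce^{y/\si}=Ce^{-K/\si}e^{z^-}.$$
We have $U^-=0$ for $z^-\ge Z$, and $U^-\le\frac12$ for $z^-\ge R_1$ by \eqref{R1}. The behavior of $\f$ at $-\infty$ then gives $1-U^-\ge c\min(1,e^{z^-})$. So $u\ge U^-$ at time $t_0$ if $K$ is large.

By Lemma \ref{lem-comp}, $U^-\le u\le U^+$ on $[t_0,T]$. The assertions now follow from the definitions of $U^\pm$, using Lemma \ref{lem-Airy} (ii) for \eqref{right}.
\end{proof}

\section{The Maximum on the Line}\label{sect-max}

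In this section $d=1$, $Y^*_t:=\max_{v\in\mathcal V_t}Y_v(t)$ and $M_t:=\max_{v\in\mathcal V_t}B_v(t)$. The first result holds for every $\a>0$. For instance, $\a=1$ corresponds to branching integrated Brownian motion.

\begin{theorem}\label{thm-front}
We have
$$\lim_{t\to\infty}\ \sup_{z\in\R}\big|\P\big(Y^*_t>m(t)+t^\a z\big)-\f(z)\big|=0 .$$
Moreover, there is $C$ such that, for all large $t$ and all $z\ge0$,
\begin{equation}\label{tails}
\P\big(|Y^*_t-m(t)|>t^\a z\big)\le Ce^{-z/2}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\eta$ and $R$, and apply Proposition \ref{prop-key} in the planar case. By \eqref{m} and \eqref{frame}, the frames exist for all $t\ge t_0$, and
$$X^\pm(t)=m(t)-m(t_0)\pm K\pm\int_{t_0}^t\tau^{\a-5/4}d\tau=m(t)+o(t^\a).$$
So the point $x=m(t)+t^\a z$ has coordinates $z^\pm=z+o(1)$. For $z<R$, every limit point of $u(t,x)$ therefore lies between $\f(z+\eta)$ and $(1+\eta)\f(z-\eta)$. As $\eta$ and $R$ are arbitrary, we obtain pointwise convergence. It is uniform because the functions are monotone in $z$ and $1-\f$ is a continuous distribution function.

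For \eqref{tails}, take $\eta=\frac12$ and $R=2$. The right tail is bounded by \eqref{right}. The left tail is bounded by $1-u\le1-\f(z^-+\eta)$, since $2-\sqrt2>\frac12$.
\end{proof}

\begin{theorem}\label{thm-main}
Let $H\in(\frac12,1)$, and let $m$ be given by \eqref{mH}. Define $\omega_t$ by
$$M_t=c_H\big[G_t+m(t)+t^{H-1/2}\omega_t\big].$$
Then $\omega_t$ is independent of $G_t$, and the following hold as $t\to\infty$.

{\rm(i)} $\omega_t$ converges to $\omega$ in law, with convergence of all moments. In particular,
$$\E[M_t]=c_H\big[m(t)+t^{H-1/2}\,\E[\omega]\big]+o(t^{H-1/2}).$$

{\rm(ii)} $t^{-H}\Big[M_t-\frac{\sqrt2\,c_H}{H+1/2}\,t^{H+1/2}\Big]$ converges in law to a centered Gaussian variable with variance $c_H^2\nu_H^2$.

{\rm(iii)} Almost surely, $\omega_t=O(\log t)$.
\end{theorem}

\begin{proof}
By \eqref{BFBM}, $\omega_t=t^{-\a}[Y^*_t-m(t)]$, which is independent of $G_t$. Theorem \ref{thm-front} gives (i). Assertion (ii) follows, since all the other terms are $o(t^H)$ in probability.

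We prove (iii). Let $S_t:=\max_{v\in\mathcal V_t}\sup_{s\le t}|W_v(s)|$. The first moment bound and the reflection principle give $\P(S_n>3n)\le4e^{n-9n/2}$. Thus $S_t=O(t)$ almost surely. Integration by parts gives
$$Y_v(t)=\int_0^t\a(t-s)^{\a-1}W_v(s)\,ds .$$
As $\a<1$, the kernel $\a s^{\a-1}$ is decreasing, and so $|Y_v(t+h)-Y_v(t)|\le2S_{t+h}h^\a$ along every line of descent. Every particle alive at time $t$ has a descendant at time $t+h$. Hence
$$|Y^*_{t+h}-Y^*_t|\le2S_{t+h}h^\a .$$
Divide $[n,n+1]$ into $\lceil n^{1/\a}\rceil$ equal intervals. Almost surely, $Y^*-m$ varies by $O(1)$ on each of them. Now apply \eqref{tails} at the grid points, with $z=(2/\a+4)\log n$. The resulting probabilities are summable over all grid points and all $n$, and the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{remark}\rm
The width $t^\a$ of the front tends to infinity, so a fixed translation of the initial datum is invisible in the limit. By comparison, Theorem \ref{thm-front} therefore holds for every solution of $\cN u=0$ whose initial datum lies between two translates of ${\bf1}_{\{x<0\}}$, with the same $m$ and the same $\f$. This is why the constant $K$ in Proposition \ref{prop-key} does no harm, and why the last coefficient in \eqref{mH} can be computed.
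\end{remark}

\section{The Maximal Distance in $\R^d$}\label{sect-radius}

Let $d\ge1$ and $M^{(d)}_t:=\max_{v\in\mathcal V_t}|B_v(t)|$. For $g>0$, define
$$D_t(g):=\frac{d-1}{2\sqrt2}\Big[\log\frac{\sqrt2\,t^{\a+1}}{(\a+1)\,g}-\int_0^1\frac{1-s^{\a/(\a+1)}}{1-s}\,ds\Big].$$
If $g$ has order $t^H$, then $D_t(g)=\frac{d-1}{4\sqrt2}\log t+O(1)$.

\begin{theorem}\label{thm-radius}
Let $H\in(\frac12,1)$. As $t\to\infty$,
$$\frac{c_H^{-1}M_t^{(d)}-|G_t|-m(t)}{t^{H-1/2}}-D_t(|G_t|)\ \Longrightarrow\ \omega .$$
The convergence holds jointly with $G_t/t^H$, and $\omega$ is independent of the limit of $G_t/t^H$.
\end{theorem}

\begin{proof}
Fix $z\in\R$ and $\Lambda>1$. Let $T$ be large, let $x\in\R^d$ be such that $g:=|x|\in[T^H/\Lambda,\Lambda T^H]$, and put
$$r:=g+m(T)+T^\a\big[D_T(g)+z\big].$$
We show that, uniformly in such $x$,
\begin{equation}\label{radial}
\P\big(\max_v|x+Y_v(T)|>r\big)\longrightarrow\f(z),\qquad T\to\infty .
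\end{equation}
The theorem follows by conditioning on $G_T$, which is independent of $Y$. Indeed, the law of $|G_T|/T^H$ does not depend on $T$ and has no atom at $0$.

Fix $\eta\in(0,1)$ and $R>\max(z,2)$, and take $t_0,K$ from Proposition \ref{prop-key}. Let $X$ solve \eqref{frame} with $X(t_0)=\pm K$.

\smallskip
{\it Step 1. The solution $X$ is a frame on $[t_0,T]$.} Put
$$p(t):=r-X(t),\qquad p_0(t):=g+\l\int_t^T\si(\tau)\,d\tau .$$
Uniformly in $t\in[0,T]$, we have $\int_t^T\si\d\le CT^{-2/3}\int_t^T\si$. This is seen by treating $t\ge T/2$ and $t\le T/2$ separately. Since $D_T(g)=O(\log T)$ and $p_0\ge g\ge T^{\a+1/2}/\Lambda$, it follows from \eqref{m} that
\begin{equation}\label{p0}
r-m(t)=p_0(t)\big[1+O(T^{-1/2}\log T)\big].
\end{equation}
By \eqref{frame},
\begin{equation}\label{Xm}
X(t)-m(t)=\pm K-m(t_0)+\frac{d-1}2\int_{t_0}^t\frac{\si^2}p\,d\tau\pm\int_{t_0}^t\si\beta\,d\tau .
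\end{equation}
Suppose that $p\ge p_0/2$ on $[t_0,t]$. For large $T$, this holds for $t$ near $t_0$. Then $\rho\ge cT^{1/2}\ge T^{9/20}$ on $[t_0,t]$. Using $p_0'=-\l\si$, we obtain
$$\int_{t_0}^t\frac{\si^2}p\,d\tau\le2T^\a\int_0^T\frac\si{p_0}\,d\tau=O(T^\a\log T),$$
and
\begin{align*}
\int_{t_0}^t\si\beta\,d\tau
&\le\int_{t_0}^T\tau^{\a-5/4}d\tau+4T^{2\a+2/5}\int_0^T\frac\si{p_0^2}\,d\tau\\
&\le o(T^\a)+\frac{CT^{2\a+2/5}}g=o(T^\a).
\end{align*}
By \eqref{p0} and \eqref{Xm}, this gives
\begin{equation}\label{pp0}
p(t)=p_0(t)\big[1+O(T^{-1/2}\log T)\big].
\end{equation}
By continuity, for large $T$ the solution exists on all of $[t_0,T]$ and satisfies \eqref{pp0} and \eqref{adm} there.

\smallskip
{\it Step 2. The position of the frame at time $T$.} By \eqref{Xm}, \eqref{pp0} and the two estimates above,
$$X(T)=m(T)+\frac{d-1}2\int_0^T\frac{\si^2}{p_0}\,d\tau+o(T^\a).$$
Substitute $s=(\tau/T)^{\a+1}$, and put $\zeta:=(\a+1)g/(\l T^{\a+1})$, which tends to $0$. Then
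\begin{align*}
\int_0^T\frac{\si^2}{p_0}\,d\tau
&=\frac{T^\a}\l\int_0^1\frac{s^{\a/(\a+1)}}{\zeta+1-s}\,ds\\
&=\frac{T^\a}\l\Big[\log\frac1\zeta-\int_0^1\frac{1-s^{\a/(\a+1)}}{1-s}\,ds+o(1)\Big].
\end{align*}
Thus $X(T)=m(T)+T^\a[D_T(g)+o(1)]$ for both signs. At time $T$, the point $x$ therefore has coordinates
$$z^\pm=\frac{r-g-X^\pm(T)}{T^\a}=z+o(1).$$
By \eqref{up} and \eqref{low}, the probability in \eqref{radial} lies between $(1-\eta)\f(z+\eta)-o(1)$ and $(1+\eta)\f(z-\eta)+o(1)$, uniformly in $x$. Letting $\eta\downarrow0$ proves \eqref{radial}.
\end{proof}

\begin{remark}\rm
The proof uses that $|G_t|$ has order $t^H$, which keeps the inward-moving front away from the origin. It does not cover $\max_v|Y_v(t)|$, that is, the process in $\R^d$ without a common past.
\end{remark}

\end{document}
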